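\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks,unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Id}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\title{$L^p$-isometries on idempotents in operator algebras\\[4pt]
\large Affine rigidity, the $L^1$ endpoint, and real $*$-isomorphisms}
\author{Claude}
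\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify surjective $L^p$-isometries between similarity-invariant sets of proper idempotents in von Neumann algebras. Each is induced by one real-linear $*$-isomorphism, followed on four central summands by the identity, adjunction, complementation, or both of the latter. For $p=\infty$ the algebras are arbitrary. For $1<p<\infty$ they are arbitrary semifinite algebras, and for $p=1$ they are semifinite factors or algebras of type II. For the operator norm we also describe the surjective isometries between components of idempotents in arbitrary unital $C^*$-algebras; all of them are affine. The fixed-rank, operator-norm and perturbation-class theorems of Qian, Ren and Wu are special cases. Even in $\B(H)$, the classification extends theirs to finite dimensions, to infinite ranks on nonseparable spaces, and to a single component of a perturbation class. The proof obtains affine relations from distances to remote points and uses no Wigner-type theorem.
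\end{abstract}

\tableofcontents

\section{Introduction and the operator-algebraic setting}\label{sec:intro}
Let $M$ be a von Neumann algebra and let $E\in M$ be an idempotent. The idempotents with the same range as $E$ form an affine space, and so do those with the same kernel. The set of idempotents is therefore curved but doubly ruled, like a hyperboloid of one sheet. Its subset of projections is bounded and contains no line. We show that the two rulings make the metric geometry of idempotents rigid in operator algebras of every type.

The question of recovering an algebra from distances has been studied mostly for projections, beginning with Wigner's theorem. Surjective operator-norm isometries of Grassmann spaces in $\B(H)$ were determined by Botelho, Jamison and Moln\'ar \cite{BJM} and by Geh\'er and \v Semrl \cite{GS1,GS2}. Mori \cite{Mori} passed to von Neumann algebras, and Ren, Qian and Wu \cite{RQW} recently settled the Calkin algebra. For $L^p$-distances, Qian, Shen, Shi, Wu and Yuan \cite{QSSWY} treated semifinite factors, while Plevnik and Rani \cite{PR} removed surjectivity for finite-rank projections.

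For idempotents, the results known to us all concern $\B(H)$. The rank-one case with $1<p<\infty$ is due to Qian, Xiang, Wu and Yi; see the account in \cite[Section~1]{QRW}. Qian, Shi, Wu, Xiang and Yuan \cite{QSWXY} handled the operator norm in rank one and on the set of all nontrivial idempotents of a separable space. The closest work is that of Qian, Ren and Wu \cite{QRW}, where $H$ is infinite dimensional. They classify surjective $L^p$-isometries of every finite-rank stratum for $1\le p\le\infty$. For separable $H$ they also treat the idempotents of infinite rank and corank when $p=\infty$, and entire $L^p$-perturbation classes when $p<\infty$. Their arguments depend on rank-one operators, and those for perturbation classes use distances between components of different Fredholm index.

Here we prove one classification that contains all of these and holds in algebras of types II and III as well. It requires no assumption on dimension or separability, and the isometry need only be given on one orbit. For the operator norm the method also applies to every unital $C^*$-algebra. The single restriction occurs at $p=1$, where we assume that both algebras are factors or that one is of type II.

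The proofs in \cite{QRW} mostly start by reducing to a theorem about projections. We begin instead by showing that the isometry preserves affine relations modulo the centre. For $p>1$ this adapts Figiel's argument for isometric embeddings of normed spaces \cite{Figiel} to the rulings. Remote points on rank-one lines already serve as probes in the last step of \cite[Lemma~6.15]{QRW}, after the map has been normalized. At $p=1$ we use metric rectangles, a rank-one form of which is \cite[Lemma~6.7]{QRW}. The remainder is largely algebraic, and it includes a version for corners of the computation of Herstein \cite{Herstein} and Bre\v sar \cite{Bresar} on Jordan homomorphisms.

\subsection{\texorpdfstring{Admissible sets and $L^p$-distances}{Admissible sets and Lp-distances}}
Write $Z(M)$ for the centre of $M$. If $p=\infty$, let $\|\cdot\|_p$ be the operator norm and put $\cJ=M$. If $1\le p<\infty$, the algebra $M$ is assumed to carry a faithful normal semifinite trace $\tau$, and
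\[
 \|x\|_p=\tau(|x|^p)^{1/p},\qquad \cJ=\{x\in M:\|x\|_p<\infty\}.
\]
We refer to \cite{Takesaki,PX} for von Neumann algebras and their $L^p$-spaces.

Following the terminology of \cite{Mori} for projections, call an idempotent $E$ \emph{proper} if no nonzero central projection $z$ satisfies $zE=0$ or $zE=z$. In a factor this means $E\ne0,1$. A nonempty set $\cC$ of proper idempotents is \emph{admissible} if
\begin{equation}\label{eq:admissible}
 E-G\in\cJ,\qquad e^xEe^{-x}\in\cC\qquad(E,G\in\cC,\ x\in\cJ).
\end{equation}
It carries the metric $\|E-G\|_p$. An \emph{orbit} always means an orbit of the group generated by the conjugations in \eqref{eq:admissible}.

In $\B(H)$, the set $\Id_k(H)$ of idempotents of finite rank $k$, $1\le k<\dim H$, is admissible for every $p$. For $p<\infty$, so is a perturbation class $\{E=E^2:E-E_0\in\cJ\}$ with $0$ and $1$ removed. In a semifinite factor, the idempotents whose range projection has a given trace in $(0,\tau(1))$ form an admissible set. For $p=\infty$, all proper idempotents together form one whenever any exist. Since orbits are path connected, every nonempty union of components of an admissible set is admissible.

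\subsection{Standard maps and the structure of the results}
A \emph{real $*$-homomorphism} is a real-linear multiplicative map $\theta$ that preserves adjoints. The spectral projections of $\theta(i1)$ split it into a linear and a conjugate-linear part. Hence an injective one between unital $C^*$-algebras is isometric, and a real $*$-isomorphism between algebras with trivial centre is linear or conjugate linear. The \emph{standard maps} are
\begin{equation}\label{eq:standard}
 E\longmapsto z_1\theta(E)+z_2\theta(E)^*+z_3\theta(1-E)+z_4\theta(1-E)^*,
\end{equation}
where $z_1,\dots,z_4$ are mutually orthogonal central projections with sum $\theta(1)$.

Our main result, Theorem~\ref{thm:W}, states that a surjective $L^p$-isometry between admissible sets has the form \eqref{eq:standard}. There $\theta$ is a real $*$-isomorphism, and it preserves the trace when $p<\infty$. Theorem~\ref{thm:C} is the version for $C^*$-algebras. Section~\ref{sec:common} collects the algebra of corners. Sections~\ref{sec:smooth} and~\ref{sec:endpoint} prove affine rigidity for $p>1$ and $p=1$. Section~\ref{sec:class} derives both classifications, and Section~\ref{sec:comparison} compares them with earlier results.

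\section{Common algebra and affine relations}\label{sec:common}
Density in a von Neumann algebra always refers to the $\sigma$-weak topology. Ideals are two-sided and need not be closed. Products and commutators of subspaces denote real spans. The left and right supports of $x$ are $l(x)$ and $r(x)$. We treat two settings together.
\begin{itemize}
\item[(W)] $1\le p\le\infty$, $A=M$, and $\cC$ is admissible.
\item[(C)] $p=\infty$, $A$ is a dense $C^*$-subalgebra of $M$ containing $1$, $\cJ=A$, and $\cC$ is a connected component of the idempotents of $A$ whose members are proper in $M$.
\end{itemize}
The components of the set of idempotents in a unital Banach algebra are exactly the orbits under conjugation by products of exponentials \cite{Zemanek}. Thus \eqref{eq:admissible} also holds in (C). An isometry $\varphi:\cC\to\cD$ will have both sides in the same setting, and the target data are denoted by $B,N,\cJ',\tau'$.

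For an idempotent $E\in A$, the range projection $R(E)=E(E+E^*-1)^{-1}$ belongs to $A$ and is similar to $E$. As in \cite{QRW}, put
\[
 V_E=E\cJ(1-E),\qquad W_E=(1-E)\cJ E=V_{1-E},\qquad X_E=V_E\oplus W_E.
\]
If $P=R(E)$, the relations $PE=E$ and $EP=P$ give
\begin{equation}\label{eq:corner}
 V_E=P\cJ(1-P).
\end{equation}
For $v\in V_E$ and $w\in W_E$ we have $e^v=1+v$, $e^w=1+w$, and
\begin{equation}\label{eq:rulings}
 E+v=(1-v)E(1+v),\qquad E+w=(1+w)E(1-w).
\end{equation}
So $\cC$ contains the \emph{rulings} $E+V_E$ and $E+W_E$ through each of its points. Finally, for $n\in\cJ$, comparing powers of $t$ shows that $E+tn$ is idempotent for all real $t$ exactly when $n\in X_E$ and $n^2=0$.

\begin{lemma}[Proper corners]\label{lem:proper}
Let $E\in M$ be a proper idempotent, and let $V,W$ be dense real subspaces of $EM(1-E)$ and $(1-E)ME$.
\begin{enumerate}
\item[(a)] The real algebra generated by $V\cup W$ is dense in $M$.
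\item[(b)] If $x\in(1-E)ME$ and $vxv=0$ for all $v\in V$, then $x=0$.
\item[(c)] A central element that annihilates $V$ is zero.
\item[(d)] The sum $EM(1-E)+(1-E)ME+Z(M)$ is direct.
\end{enumerate}
The same holds with the two corners interchanged.
\end{lemma}
\begin{proof}
After a similarity, $E$ is a projection, and both $E$ and $1-E$ have central support $1$. The closure in (a) is an algebra containing the two full corners. These generate an ideal as an algebra, with closure $zM$, say. Since $(1-z)EM(1-E)=0$, the condition on central supports gives $z=1$.

In (b), polarization gives $vxv'+v'xv=0$. By separate continuity this holds for all $v,v'\in EM(1-E)$, and we take $v=v'=x^*$. If $c$ is central and $cV=0$, then $cW=0$ by (b), so $c=0$ by (a). For (d), a central element has zero off-diagonal corners.
\end{proof}

We also use the following standard fact. If $S_1,S_2\subset M$ and $S_1MS_2=0$, then some central projection fixes the elements of $S_1$ and annihilates $S_2$. One takes the unit of the closure of the ideal generated by $S_1$.

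\begin{lemma}[A test for centrality]\label{lem:central}
Let $a\in M$. Suppose that $Pa(1-P)=0$ for $P=R(E)$ and $P=R(1-E)$, whenever $E$ lies in one given orbit in $\cC$. Then $a$ is central.
\end{lemma}
\begin{proof}
The operator $a^*$ leaves the range and kernel of each such $E$ invariant, so it commutes with the whole orbit. By \eqref{eq:rulings} it commutes with $V_E$ and $W_E$. Apply Lemma~\ref{lem:proper}(a).
\end{proof}

Put $\cF=A$ if $p=\infty$, and $\cF=\{x\in M:\tau(l(x))<\infty\}$ if $p<\infty$. This is a self-adjoint ideal of $A$, contained in $\cJ$ and dense in $M$. For an idempotent $E\in A$, let $\cR_E$ be the algebra generated by $E\cF(1-E)$ and $(1-E)\cF E$.

\begin{lemma}[The corner ideal]\label{lem:ideal}
The algebra $\cR_E$ is an ideal of $A$, and $[A,\cR_E]\subset V_E+W_E+[V_E,W_E]$.
\end{lemma}
\begin{proof}
Let $a\in A$ and $v\in E\cF(1-E)$. Choose a projection $q\in\cF$ with $qv=v=vq$. Then $b=qa+aq-qaq\in\cF$ satisfies $bv=av$ and $vb=va$. With $w=(1-E)bE$ we obtain
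\[
 av=Eav+wv,\qquad va=va(1-E)+vw.
\]
Thus $av,va\in\cR_E$ and $[a,v]\in V_E+[V_E,W_E]$. The other corner is symmetric. The identity $[a,xy]=[ax,y]+[ya,x]$ extends the commutator inclusion to products.
\end{proof}

Say that $\varphi:\cC\to\cD$ is \emph{affine modulo the centre} if, for finite families $E_j\in\cC$ and $\lambda_j\in\R$,
\[
 \sum_j\lambda_j=0,\quad\sum_j\lambda_jE_j=0
 \qquad\Longrightarrow\qquad \sum_j\lambda_j\varphi(E_j)\in Z(N).
\]

\begin{lemma}[Preservation of lines]\label{lem:lines}
If $\varphi$ is affine modulo the centre, then it is affine on every line $E+\R n$ contained in $\cC$.
\end{lemma}
\begin{proof}
Put $F=\varphi(E)$, $F_1=\varphi(E+n)$ and $m=F_1-F$. Then $\varphi(E+tn)=F+tm+c_t$ with $c_t$ central. Idempotency gives
\[
 (t^2-t)m^2+2c_t(F+tm)+c_t^2-c_t=0.
\]
Since $m^2$ commutes with $F$, we get $tc_t[m,F]=0$. Also $c_0=0$.

Let $\pi$ be an irreducible representation of the $C^*$-algebra $N$ with $\pi(F)\ne0,1$. We claim that the scalar $\pi(c_t)$ is zero. This is clear if $\pi([m,F])\ne0$. Otherwise $\pi(F)$ and $\pi(F_1)$ commute, and $\pi(F+\frac14m)$ acts as $1,\frac34,\frac14,0$ on the ranges of the images of
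\[
 FF_1,\qquad F(1-F_1),\qquad(1-F)F_1,\qquad(1-F)(1-F_1).
\]
One of the first two ranges and one of the last two are nonzero. Adding the scalar $\pi(c_{1/4})$ produces an idempotent, so the eigenvalues that occur differ by integers. Hence the two middle ranges vanish, and $\pi(m)=0$. Now $\pi(F)+\pi(c_t)$ is idempotent, which proves the claim.

Every other irreducible representation kills both off-diagonal corners of $F$. Thus $c_tFN(1-F)=0$, and $c_t=0$ by Lemma~\ref{lem:proper}(c).
\end{proof}

\section{\texorpdfstring{Affine rigidity for $1<p\le\infty$}{Affine rigidity for p greater than 1}}\label{sec:smooth}
Throughout this section $1<p\le\infty$, either setting is allowed, and $\|\cdot\|=\|\cdot\|_p$.

\begin{theorem}[Affine rigidity]\label{thm:affine}
Every surjective isometry $\varphi:\cC\to\cD$ is affine modulo the centre, and so is its inverse.
\end{theorem}

The reason is that the distance from a remote point of a ruling to any idempotent depends, in the limit, on only one corner of that idempotent.

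\begin{lemma}[Remote points]\label{lem:remote}
Let $P\in A$ be a projection, $0\ne v\in P\cJ(1-P)$, and $x\in\cJ$. Then
\[
 \|tv+x\|-\|tv+Px(1-P)\|\longrightarrow0\qquad(t\to\infty).
\]
\end{lemma}
\begin{proof}
For $p=\infty$, put $c_t=tv+Px(1-P)$. The other three blocks of $tv+x$ have norm at most $\|x\|$. Hence
\[
 \|c_t\|\le\|tv+x\|\le(\|c_t\|^2+3\|x\|^2)^{1/2},
\]
and $\|c_t\|\to\infty$. For $p<\infty$, the space $L^p(M,\tau)$ is smooth \cite[Section~5]{PX}. So $v$ has a unique real norming functional $\omega$, and $\|tv+x\|=t\|v\|+\omega(x)+o(1)$. The functional $x\mapsto\omega(Px(1-P))$ also norms $v$, and therefore equals $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By symmetry it suffices to treat $\varphi^{-1}$. Suppose $\sum\lambda_j=0$ and $\sum\lambda_j\varphi(E_j)=0$, and put $a=\sum\lambda_jE_j$. Fix $E\in\cC$ and let $P$ be $R(E)$ or $R(1-E)$, so that $E+P\cJ(1-P)\subset\cC$. Set
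\[
 x_j=E_j-E,\qquad c_j=Px_j(1-P),\qquad c=\sum_j\lambda_jc_j=Pa(1-P).
\]
By Lemma~\ref{lem:central}, we need only prove $c=0$.

Suppose $c\ne0$. On the finite-dimensional real span of the $c_j$, the norm is differentiable almost everywhere. Choose there a point of differentiability $v$ with $\|v-c\|<\|c\|/2$, and let $\omega$ be the derivative. Then $\omega(c)\ge\|v\|-\|v-c\|>0$. Lemma~\ref{lem:remote} gives
\[
 \|tv\pm x_j\|=t\|v\|\pm\omega(c_j)+o(1).
\]
Put $\psi=\varphi-\varphi(E)$. For $t>0$ choose a real functional $g_t$ of norm one that norms $\psi(E+tv)-\psi(E-tv)$. This vector has norm $2t\|v\|$ and each of its two terms has norm $t\|v\|$. Hence $g_t(\psi(E\pm tv))=\pm t\|v\|$. Since $\psi$ is an isometry,
\[
 t\|v\|-\|tv-x_j\|\le g_t(\psi(E_j))\le\|tv+x_j\|-t\|v\|.
\]
Thus $g_t(\psi(E_j))\to\omega(c_j)$. But $\sum\lambda_j\psi(E_j)=0$, so $\omega(c)=0$, a contradiction.
\end{proof}

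\section{\texorpdfstring{Affine rigidity at the $L^1$ endpoint}{Affine rigidity at the L1 endpoint}}\label{sec:endpoint}
In this section $p=1$ and the setting is (W).

\begin{theorem}[Endpoint affine rigidity]\label{thm:endpoint}
Suppose that $M$ and $N$ are factors, or that one of them is of type II. Every surjective $L^1$-isometry $\varphi:\cC\to\cD$ is affine modulo the centre, and so is its inverse.
\end{theorem}

Lemma~\ref{lem:remote} fails here. Its error term is the same at both ends of a straight line, however, so it is enough to show that many lines have straight images. Rectangles do this except in rank or corank one, where we use the points of nonsmoothness of the norm.

\subsection{Norming contractions and rectangles}
A contraction $a$ \emph{norms} $x$ if $\re\tau(a^*x)=\|x\|_1$. Write $x\perp y$ if $x^*y=xy^*=0$. The next lemma is standard.

\begin{lemma}\label{lem:norming}
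Let $x,y\in\cJ$, and let $x=u|x|$ be the polar decomposition.
\begin{enumerate}
\item[(a)] A contraction $a$ norms $x$ if and only if $ar(x)=u=l(x)a$.
\item[(b)] $\|tx+y\|_1-\|tx-y\|_1\to2\re\tau(u^*y)$ as $t\to\infty$.
\item[(c)] If $a$ norms $x$ and $y$, and $b$ norms $x$ and $-y$, then $x\perp y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|(a-u)|x|^{1/2}\|_2^2\le2\|x\|_1-2\re\tau(a^*x)$. This and the same inequality for adjoints prove necessity in (a); sufficiency is clear. The limit of $\|tx+y\|_1-t\|x\|_1$ is the maximum of $\re\tau(a^*y)$ over the contractions norming $x$. By (a) it equals
\[
 \re\tau(u^*y)+\|(1-l(x))y(1-r(x))\|_1,
\]
which gives (b). In (c), the contraction $d=(a-b)/2$ norms $y$ and satisfies $l(x)d=0=dr(x)$. The polar part of $y$ is $dr(y)=l(y)d$, so $x\perp y$.
\end{proof}

\begin{lemma}[Rectangles]\label{lem:rectangle}
Let $\varphi:\cC\to\cD$ be an isometry. If $G,G+a,G+b,G+a+b\in\cC$ and $a\perp b$, then
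\[
 \varphi(G+a+b)-\varphi(G+b)=\varphi(G+a)-\varphi(G).
\]
\end{lemma}
\begin{proof}
Call the right side $a_1$ and the left side $a_2$. Put $b_1=\varphi(G+b)-\varphi(G)$ and $b_2=\varphi(G+a+b)-\varphi(G+a)$. Both diagonals
\[
 a_1+b_2=a_2+b_1,\qquad a_1-b_1=a_2-b_2
\]
have norm $\|a\|_1+\|b\|_1$. A contraction norming the first norms $a_1,a_2,b_1,b_2$, and one norming the second norms $a_1,a_2,-b_1,-b_2$. Thus $a_i\perp b_j$ for all $i,j$. The element $a_1-a_2=b_1-b_2$ is orthogonal to itself, so it is zero.
\end{proof}

\begin{lemma}[Straight images]\label{lem:straight}
Let $\varphi:\cC\to\cD$ be an isometry and $E\in\cC$. Let $u\in V_E\cup W_E$ be a partial isometry with $u^*u=q_{11}+q_{22}$, where $(q_{ij})$ are $2\times2$ matrix units in $M$. Then $\varphi$ is affine on $E+\R u$ and on $E+\R uq_{11}$.
\end{lemma}
\begin{proof}
For a real symmetric $2\times2$ matrix $s$, put $\iota(s)=u\sum s_{ij}q_{ij}$. This lies in the same corner as $u$. Fix a bounded real functional $g$ on $L^1(N,\tau')$, and consider the Lipschitz function
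\[
 h(s)=g\bigl(\varphi(E+\iota(s))-\varphi(E)\bigr),\qquad
 s=\begin{pmatrix}s_0+s_1&s_2\\s_2&s_0-s_1\end{pmatrix},
\]
on $\R^3$. If $\rho$ is a real rank-one projection, then $\iota(\rho)\perp\iota(1-\rho)$. Lemma~\ref{lem:rectangle} gives $\partial_\rho\partial_{1-\rho}h=0$ in the sense of distributions, that is,
\[
 \partial_0^2h=(\cos\alpha\,\partial_1+\sin\alpha\,\partial_2)^2h\qquad(\alpha\in\R).
\]
So the Fourier transform of $h$ is annihilated by $\xi_0^2-\xi_1^2$, $\xi_0^2-\xi_2^2$ and $\xi_1\xi_2$. The only common real zero of these polynomials is the origin. Hence $h$ is a polynomial, and being Lipschitz it is affine. Since $g$ is arbitrary, $s\mapsto\varphi(E+\iota(s))$ is affine.
\end{proof}

\subsection{The rank-one case}
Write $(\xi\otimes\eta)\zeta=\langle\zeta,\eta\rangle\xi$.

\begin{lemma}\label{lem:rankone}
Let $\dim H,\dim K\ge2$, and let $\varphi:\Id_1(H)\to\Id_1(K)$ be a bijection that multiplies trace-norm distances by a positive constant. Then $\varphi$ is affine on $E+\R n$ for all $E\in\Id_1(H)$ and $n\in V_E\cup W_E$.
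\end{lemma}
\begin{proof}
Call $\gamma:\R\to\Id_1$ a geodesic if $\|\gamma(s)-\gamma(t)\|_1$ is a fixed positive multiple of $|s-t|$. For $b\ne t$ and $G\in\Id_1$, put
\[
 D=\gamma(b)-\gamma(t),\qquad x=G-\gamma(b),\qquad
 \delta_{b,t}(G)=\|G-\gamma(t)\|_1-\|D\|_1.
\]
An operator $Y$ of rank at most two satisfies $\|Y\|_1^2=\|Y\|_2^2+2\|{\wedge^2}Y\|_2$. Applying this to $Y=D+x$, we claim that, as $G\to\gamma(b)$,
\begin{equation}\label{eq:expansion}
 \delta_{b,t}(G)=\ell_{b,t}(x)+\kappa_{b,t}(x)+O(\|x\|_1^2).
\end{equation}
Here $\ell_{b,t}$ is real linear and bounded for $\|\cdot\|_2$. If $D$ has rank two, then $\kappa_{b,t}=0$. If $D$ has rank one, then
\[
 \ell_{b,t}(x)=\re\operatorname{Tr}(D^*x)/\|D\|_1,\qquad
 \kappa_{b,t}(x)=\|(1-l(D))x(1-r(D))\|_2.
\]
Indeed, in the first case ${\wedge^2}D\ne0$, so the formula for the norm is smooth near $D$. In the second, ${\wedge^2}D=0$, and the part of ${\wedge^2}(D+x)$ linear in $x$ has Hilbert--Schmidt norm $\|D\|_1\kappa_{b,t}(x)$.

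If $D$ has rank one, there is a line $\gamma(b)+\R w\subset\Id_1$ with $\kappa_{b,t}(w)>0$. To see this, write $\gamma(b)=\xi\otimes\eta$ with $\langle\xi,\eta\rangle=1$. Two rank-one operators with rank-one difference have the same range or the same kernel. Up to adjoints, therefore, $D=\xi\otimes\eta'$, and $\eta'\perp\xi$ because $\operatorname{Tr}D=0$. Take $w=\xi'\otimes\eta$ with $0\ne\xi'\perp\eta$. Then $\xi'$ is not parallel to $\xi$, nor $\eta$ to $\eta'$, as required.

Consider two properties of a geodesic, with limits taken as $G\to\gamma(b)$.
\begin{enumerate}
\item[(i)] If $s,t$ lie on the same side of $b$, then $\delta_{b,s}-\delta_{b,t}=o(\|x\|_1)$.
\item[(ii)] If $s<b<t$, then $\delta_{b,s}+\delta_{b,t}$ is not $o(\|x\|_1)$.
\end{enumerate}
For $0\ne n\in V_E\cup W_E$, the line $E+tn$ has both properties by \eqref{eq:expansion} and the preceding paragraph. They are metric properties, so $\gamma(t)=\varphi(E+tn)$ has them too.

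Suppose $s,t$ lie on the same side of $b$, with $\gamma(b)-\gamma(s)$ of rank one and $\gamma(b)-\gamma(t)$ of rank two. Evaluating (i) at $\gamma(b)\pm\varepsilon w$ and adding gives $\kappa_{b,s}(w)=0$, a contradiction. Thus, for $s<t$, the rank of $\gamma(s)-\gamma(t)$ depends on neither variable.

Suppose this rank is two. Fix $s<b<t$, and put $F=\gamma(b)$ and $\ell=\ell_{b,s}+\ell_{b,t}$. The triangle inequality gives $\delta_{b,s}+\delta_{b,t}\ge0$. Testing on the rulings through $F$ shows that $\ell$ vanishes on $X_F$. Since $Fx+xF-x=-x^2$, the diagonal corners of $x$ are $O(\|x\|_1^2)$. Hence $\delta_{b,s}+\delta_{b,t}=O(\|x\|_1^2)$, contrary to (ii).

So every difference $\gamma(s)-\gamma(t)$ has rank one. Rank-one operators of norm one are extreme points of the trace-class unit ball. Equality in the triangle inequality therefore makes $\gamma$ affine on each interval.
\end{proof}

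\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Call a partial isometry in $\cJ$ \emph{elementary}; if the algebra is a type I factor, require in addition that it have rank one. Consider the following property.
\begin{itemize}
\item[(S)] For all $E$ in some orbit in $\cC$ and all elementary $n\in V_E\cup W_E$, the map $\varphi$ is affine on $E+\R n$.
\end{itemize}
We first show that (S) makes $\varphi^{-1}$ affine modulo the centre. Write $\varphi(E+tn)=F+tm$, and let $u$ be the polar part of $m$. For $G\in\cC$,
\[
 \|tn\pm(G-E)\|_1=\|tm\pm(\varphi(G)-F)\|_1.
\]
Lemma~\ref{lem:norming}(b) gives $\re\tau(n^*(G-E))=\re\tau'(u^*(\varphi(G)-F))$. Thus, if $\sum\lambda_j=0$ and $\sum\lambda_j\varphi(E_j)=0$, then $a=\sum\lambda_jE_j$ satisfies $\re\tau(n^*a)=0$. Let $P$ be $R(E)$ or $R(1-E)$, and suppose that $c=Pa(1-P)$ is nonzero, with polar part $u_0$. Choose a nonzero projection $q\le r(c)$ for which $n=u_0q$ is elementary. Then $\tau(n^*a)=\tau(q|c|)>0$, a contradiction. By Lemma~\ref{lem:central}, $a$ is central.

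Lemma~\ref{lem:lines} now gives (S) for $\varphi^{-1}$, so $\varphi$ is also affine modulo the centre. It therefore suffices to prove (S) for one of the two maps.

If $M$ is of type II, every projection is the sum of two equivalent ones, and Lemma~\ref{lem:straight} gives (S). Suppose $M=\B(H)$ and some orbit in $\cC$ has rank and corank at least two. There each elementary $n$ has the form $uq_{11}$, with $u$ of rank two in the same corner, and Lemma~\ref{lem:straight} applies again. The same arguments apply to $N$ and $\varphi^{-1}$.

In the remaining case $M=\B(H)$ and $N=\B(K)$, the traces are multiples of $\operatorname{Tr}$, and all members of $\cC$ and $\cD$ have rank one or corank one. The set $\Id_1(H)$ is a single orbit, and rank and corank are locally constant. So each component of $\cC$ is $\Id_1(H)$ or $1-\Id_1(H)$, and likewise for $\cD$. Restrict $\varphi$ to one component and take complements where necessary. Then Lemma~\ref{lem:rankone} gives (S).
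\end{proof}

\section{Recovery of the algebra and classification}\label{sec:class}

\begin{theorem}[Von Neumann algebras]\label{thm:W}
Let $1\le p\le\infty$, and let $\cC\subset M$ and $\cD\subset N$ be admissible. If $p=1$, assume that $M$ and $N$ are factors or that one of them is of type II. For every surjective $L^p$-isometry $\varphi:\cC\to\cD$, there are a real $*$-isomorphism $\theta:M\to N$ and central projections $z_1,\dots,z_4\in N$ with sum $1$ such that
\[
 \varphi(E)=z_1\theta(E)+z_2\theta(E)^*+z_3\theta(1-E)+z_4\theta(1-E)^*\qquad(E\in\cC).
\]
If $p<\infty$, then $\tau'\circ\theta=\tau$ on $M_+$. Conversely, all such data define an $L^p$-isometry of $\cC$ onto an admissible set.
\end{theorem}

\begin{theorem}[$C^*$-algebras]\label{thm:C}
Let $A$ and $B$ be unital $C^*$-algebras, and let $N=B''$ in a faithful unital representation. Let $\cC$ and $\cD$ be components of their sets of idempotents, each with more than one point, and let $\varphi:\cC\to\cD$ be a surjective isometry. There are mutually orthogonal central projections $z_0,\dots,z_4\in N$ and a real $*$-homomorphism $\theta:A\to N$, with $\theta(1)=z_1+\dots+z_4$, such that
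\[
 \varphi(E)=z_0+z_1\theta(E)+z_2\theta(E)^*+z_3\theta(1-E)+z_4\theta(1-E)^*\qquad(E\in\cC).
\]
The map $\theta$ is isometric on the closed ideal generated by $\cC-\cC$. In particular, $\varphi$ extends to a real-affine isometry between the closed real-affine hulls of $\cC$ and $\cD$.

If $A$ and $B$ are simple, there is a linear or conjugate-linear $*$-isomorphism $\theta:A\to B$ such that $\varphi(E)$ is given on all of $\cC$ by one of $\theta(E)$, $\theta(E)^*$, $1-\theta(E)$, $1-\theta(E)^*$.
\end{theorem}

Until the final subsection, $\varphi:\cC\to\cD$ is a surjective isometry in setting (W) or (C), with the stated assumption if $p=1$. By Theorems~\ref{thm:affine} and~\ref{thm:endpoint}, $\varphi$ and $\varphi^{-1}$ are affine modulo the centre. We find one central projection that records where the rulings are interchanged, and a second that records where products are reversed. After correcting for both, we show that $\varphi$ is the restriction of a real $*$-homomorphism.

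\subsection{Tangent maps and the two rulings}
Let $\mathfrak g$ be the real span of $\cC-\cC$. There is a real-linear map
\[
 \Lambda:\mathfrak g\to N/Z(N),\qquad\Lambda(E-G)=\varphi(E)-\varphi(G)+Z(N).
\]
Let $E\in\cC$ and $F=\varphi(E)$. For $n\in V_E\cup W_E$, Lemma~\ref{lem:lines} shows that $\varphi(E+n)-F$ is a square-zero element of $X_F$. Since $X_F\cap Z(N)=0$, the restriction of $\Lambda$ to $X_E$ lifts uniquely to a real-linear map $L_E:X_E\to X_F$, and
\[
 \varphi(E+n)=F+L_En\qquad(n\in V_E\cup W_E).
\]
The corresponding map $L'_F$ for $\varphi^{-1}$ satisfies $L'_FL_En-n\in X_E\cap Z(M)=0$ for these $n$. By symmetry, $L_E$ is bijective with inverse $L'_F$.

\begin{lemma}[Central splitting of the rulings]\label{lem:splitting}
There is a unique central projection $z=z_E\in N$ such that
\begin{equation}\label{eq:splitting}
 L_EV_E=zV_F+(1-z)W_F,\qquad L_EW_E=(1-z)V_F+zW_F.
\end{equation}
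Moreover, $z_G=z_E$ for every $G$ in either ruling through $E$.
\end{lemma}
\begin{proof}
The real subspaces $U_1=L_EV_E$ and $U_2=L_EW_E$ are complementary in $X_F$ and consist of square-zero elements. Let $\rho$ be the real-linear map equal to $1$ on $U_1$ and $-1$ on $U_2$. For $x=x_1+x_2$ with $x_i\in U_i$,
\[
 x\rho(x)+\rho(x)x=2x_1^2-2x_2^2=0.
\]
For $v\in V_F$, let $\beta(v)$ be the $W_F$-component of $\rho(v)$. The $FNF$ corner of this identity is $v\beta(v)=0$. Polarize and multiply on the right by $v$ to get $v\beta(v')v=0$ for all $v,v'\in V_F$. By Lemma~\ref{lem:proper}(b), $\beta=0$. So $\rho$ preserves $V_F$, and similarly $W_F$. It follows that
\[
 U_i=V_i\oplus W_i,\qquad V_F=V_1\oplus V_2,\qquad W_F=W_1\oplus W_2,\qquad V_iW_i=W_iV_i=0,
\]
where $V_i=U_i\cap V_F$ and $W_i=U_i\cap W_F$.

Consequently $V_1W_FV_2=0$, and by density $V_1NV_2=0$. Choose a central projection $z$ fixing the elements of $V_1$ and annihilating $V_2$. Then $V_1=zV_F$ and $V_2=(1-z)V_F$. For $w\in W_1$ we have $v(zw)v=0$ for all $v\in V_F$, so $zW_1=0$. Similarly $(1-z)W_2=0$. This proves \eqref{eq:splitting}. By Lemma~\ref{lem:proper}(c), either equation alone determines $z$.

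Let $G=E+v$ with $v\in V_E$, and put $F'=\varphi(G)$. Then $V_G=V_E$, and $L_G=L_E$ on this space because $\varphi$ is affine on $E+V_E$. Since $F'-F\in V_1+W_1$, we have $zV_{F'}=zV_F$ and $(1-z)W_{F'}=(1-z)W_F$. Thus the first equation in \eqref{eq:splitting} holds at $G$ with the same $z$. The other ruling is symmetric.
\end{proof}

Fix a base point $E\in\cC$ from now on. When $p=\infty$ take it to be a projection, which is possible because $R(G)\in G+V_G$ for $G\in\cC$. With $z=z_E$, make the \emph{first normalization}
\begin{equation}\label{eq:norm1}
 \varphi\longmapsto z\varphi+(1-z)(1-\varphi).
\end{equation}
It preserves distances and properness, and multiplies $\Lambda$ and each $L_G$ by $2z-1$. In (W) the new image is admissible. In (C), replace $B$ and $\cJ'$ by the $C^*$-algebra $zB+(1-z)B$; we shall not need the new image to be a component. In both settings,
\begin{equation}\label{eq:wings}
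 L_GV_G=V_{\varphi(G)},\qquad L_GW_G=W_{\varphi(G)}\qquad\bigl(G\in(E+V_E)\cup(E+W_E)\bigr).
\end{equation}
Write $F=\varphi(E)$, $V=V_E$, $W=W_E$ and $\widehat x=L_Ex$.

\begin{lemma}[Projection preservation]\label{lem:projections}
If $p=\infty$, then $\varphi$ maps projections to projections.
\end{lemma}
\begin{proof}
The base projection is arbitrary and \eqref{eq:norm1} does not affect self-adjointness, so it suffices to show $F=F^*$. For $v\in V$ and $w\in W$,
\[
 \|\widehat v+\widehat w\|=\|\varphi(E+v)-\varphi(E-w)\|=\|v+w\|\ge\|v\|=\|\widehat v\|.
\]
Put $Q=R(F)$ and $c=Q\widehat w(1-Q)\in V_F$. Taking $\widehat v=-tc$ gives $\|\widehat w-tc\|\ge t\|c\|$. If $c\ne0$, Lemma~\ref{lem:remote} makes the left side $(t-1)\|c\|+o(1)$. Hence $c=0$, and by density $Q(1-F)NF(1-Q)=0$. This says $(F-Q)N(F-Q)=0$, so $F=Q$.
\end{proof}

\subsection{Triple products and multiplicativity}
\begin{lemma}[Jordan identities]\label{lem:jordan}
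For $v\in V$ and $w\in W$, we have $[w,v]\in\mathfrak g$ and
\[
 \Lambda[w,v]=[\widehat w,\widehat v]+Z(N),\qquad
 \widehat{wvw}=\widehat w\widehat v\widehat w,\qquad
 \widehat{vwv}=\widehat v\widehat w\widehat v.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rulings}, the element $(1+tw)v(1-tw)=v+t[w,v]-t^2wvw$ lies in $V_{E+tw}$. So $[w,v]\in\mathfrak g$; let $k\in N$ represent $\Lambda[w,v]$. Since $\varphi(E+tw)=(1+t\widehat w)F(1-t\widehat w)$, equation \eqref{eq:wings} gives
\begin{equation}\label{eq:polynomial}
 (1-t\widehat w)\bigl(\widehat v+tk-t^2\widehat{wvw}\bigr)(1+t\widehat w)\in FN(1-F)+Z(N)\qquad(t\in\R).
\end{equation}
The coefficient of $t$ shows that $k-[\widehat w,\widehat v]\in FN(1-F)+Z(N)$. The same argument for $(1+tv)w(1-tv)\in W_{E-tv}$ places this element in $(1-F)NF+Z(N)$. It is central by Lemma~\ref{lem:proper}(d), so we may take $k=[\widehat w,\widehat v]$.

The left side of \eqref{eq:polynomial} is now $\widehat v+t^2(\widehat w\widehat v\widehat w-\widehat{wvw})$. Its quadratic coefficient lies in $(1-F)NF$ and must vanish. The last identity is symmetric.
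\end{proof}

The next proof follows the method of \cite{Herstein,Bresar}.

\begin{lemma}[Order of the factors]\label{lem:herstein}
There is a central projection $y\in N$ such that
\[
 \widehat{v_1wv_2}=y\,\widehat v_1\widehat w\widehat v_2+(1-y)\,\widehat v_2\widehat w\widehat v_1
 \qquad(v_1,v_2\in V,\ w\in W).
\]
\end{lemma}
\begin{proof}
For $\alpha=(v_1,w,v_2)$, put
\[
 a=v_1wv_2,\quad b=v_2wv_1,\quad a'=\widehat v_1\widehat w\widehat v_2,\quad b'=\widehat v_2\widehat w\widehat v_1,
\]
and let $S=S(\alpha)=\widehat a-a'$ and $T=T(\alpha)=\widehat a-b'$. Polarizing Lemma~\ref{lem:jordan} gives $\widehat a+\widehat b=a'+b'$. For $x\in W$, apply that lemma to both sides of
\[
 axb+bxa=v_1\bigl(w(v_2xv_2)w\bigr)v_1+v_2\bigl(w(v_1xv_1)w\bigr)v_2.
\]
We get $\widehat a\widehat x\widehat b+\widehat b\widehat x\widehat a=a'\widehat xb'+b'\widehat xa'$. Eliminating $\widehat b$ turns this into $S\widehat xT+T\widehat xS=0$. Since $S,T\in FN(1-F)$, density gives $SxT=-TxS$ for all $x\in N$. For $x,x'\in N$ it follows that
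\[
 -TxSx'S=S(xSx')T=-SxTx'S=TxSx'S.
\]
Thus $TxSx'S=0$. In particular $(TxS)N(TxS)=0$, so $TxS=0$ and $S(\alpha)NT(\alpha)=0$.

Let $\alpha'$ be another triple and $\pi$ an irreducible representation of $N$. At each point of the real line through $\alpha$ and $\alpha'$, one of $\pi\circ S$ and $\pi\circ T$ vanishes. Both are polynomials on that line, so one vanishes identically. As $\pi$ is arbitrary, $S(\alpha)NT(\alpha')=0$. Choose a central projection $y$ that annihilates every $S(\alpha)$ and fixes every $T(\alpha')$.
\end{proof}

Make the \emph{second normalization}
\begin{equation}\label{eq:norm2}
 \varphi\longmapsto y\varphi+(1-y)(1-\varphi^*),
\end{equation}
where $\varphi^*(G)=\varphi(G)^*$, and keep the notation $F,\Lambda,\widehat x$ for the new map. The linear part $x\mapsto yx-(1-y)x^*$ is an isometry and a $\sigma$-weak homeomorphism. It preserves commutators, square-zero elements and the centre, and it carries each off-diagonal corner of the old $F$ in $N$ onto the same corner of the new $F$. Thus $\widehat V$ and $\widehat W$ are dense in the corners of the proper idempotent $F$, and Lemmas~\ref{lem:projections} and~\ref{lem:jordan} remain valid. In (W) the image is again admissible, with $\widehat V=V_F$ and $\widehat W=W_F$. We now have
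\begin{equation}\label{eq:triple}
 \widehat{v_1wv_2}=\widehat v_1\widehat w\widehat v_2,\qquad
 \widehat{w_1vw_2}=\widehat w_1\widehat v\widehat w_2.
\end{equation}
The first identity is Lemma~\ref{lem:herstein}. For the second, apply the first to $v_0(w_1vw_2)v_0=(v_0w_1v)w_2v_0$ and use Lemma~\ref{lem:proper}(b).

\begin{proposition}[Multiplicative extension]\label{prop:hom}
The map $x\mapsto\widehat x$ extends to an injective real-linear multiplicative map $\theta$ from the algebra $V\oplus W\oplus VW\oplus WV$ into $N$, with $\theta(Ex)=F\theta(x)$. For every $G\in\cC$,
\begin{equation}\label{eq:increments}
 \varphi(G+n)=\varphi(G)+\theta(n)\qquad\bigl(n\in\cR_E\cap(V_G\cup W_G)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:proper}(a), an element of $EME$ is zero exactly when its product with every $v\in V$ is zero. The same holds for $FNF$ and $\widehat V$. Hence \eqref{eq:triple} shows that $\sum v_jw_j=0$ if and only if $\sum\widehat v_j\widehat w_j=0$. Define $\theta(\sum v_jw_j)=\sum\widehat v_j\widehat w_j$, and similarly on $WV$. This map respects the four corners and is injective on each. It is multiplicative by \eqref{eq:triple}.

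By Lemma~\ref{lem:jordan}, $\theta$ lifts $\Lambda$ on $V+W+[V,W]$. An element $n$ as in \eqref{eq:increments} equals $\pm[G,n]$, so it lies in this space by Lemma~\ref{lem:ideal}. Thus the square-zero elements $\varphi(G+n)-\varphi(G)$ and $\theta(n)$ differ by a central element. They therefore commute, and their difference is nilpotent. A central nilpotent in $N$ is zero.
\end{proof}

Note that \eqref{eq:increments} holds on all of $\cC$, including the orbits that do not contain $E$.

\subsection{Adjoints and traces}
Put $P=R(E)$ and $\cR=\cR_P$. By Lemmas~\ref{lem:proper} and~\ref{lem:ideal}, $\cR$ is a self-adjoint ideal of $A$ that is dense in $M$. It is contained in $\cR_E$. For $p=\infty$ this holds because $P=E$. For $p<\infty$ it holds because $P\cF(1-P)=E\cF(1-E)$ and every ideal of a von Neumann algebra is self-adjoint.

\begin{lemma}[Preservation of adjoints]\label{lem:adjoint}
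The restriction of $\theta$ to $\cR$ preserves adjoints and has dense range in $N$. In setting (W), this range is the ideal $\cR_{R(F)}$ of $N$. If $p<\infty$, then $\tau'(\theta(uu^*))=\tau(uu^*)$ for every partial isometry $u\in V$.
\end{lemma}
\begin{proof}
Let $p=\infty$ and $v\in V$. The projection $P_t=e^{t(v^*-v)}Ee^{-t(v^*-v)}$ and the idempotent
\[
 G_t=E+tv^*+t(1+tv^*)v(1-tv^*)
\]
belong to $\cC$, and both equal $E+t(v+v^*)+O(t^2)$. Two applications of \eqref{eq:increments} and the isometry property give
\[
 \varphi(P_t)=\varphi(G_t)+O(t^2)=F+t\bigl(\theta(v)+\theta(v^*)\bigr)+O(t^2).
\]
By Lemma~\ref{lem:projections}, $F$ and $\theta(v)+\theta(v^*)$ are self-adjoint. Comparing corners gives $\theta(v^*)=\theta(v)^*$. The range of $\theta$ is the algebra generated by $\widehat V$ and $\widehat W$, which proves the other assertions.

Now let $p<\infty$, and let $u\in V$ be a partial isometry. Its supports are orthogonal and have finite trace. The unitary $k=\exp(\frac\pi2(u^*-u))$ satisfies $kuk^*=-u^*$. So $u^*\in V_{kEk^*}$, with $kEk^*\in\cC$. By \eqref{eq:increments}, the elements $x=\theta(u)$ and $x'=\theta(u^*)$ satisfy
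\[
 \|x\|_p^p=\|x'\|_p^p=\tau(uu^*),\qquad xx'x=x.
\]
The last equation shows that $x$ has closed range. Put $l=l(x)$ and $r=r(x)$. The Moore--Penrose inverse of $x$ is $x^\dagger=x^\dagger xx'xx^\dagger=rx'l$. With inverses taken in $rNr$,
\begin{equation}\label{eq:MP}
 2\tau(uu^*)\ge\|x\|_p^p+\|rx'l\|_p^p=\tau'\bigl(|x|^p+|x|^{-p}\bigr)\ge2\tau'(r)=2\tau'(l).
\end{equation}
Thus $\tau'(l(\theta(u)))\le\tau(uu^*)$ for every such $u$.

The map $\varphi^{-1}$ is already normalized at $F$, and Proposition~\ref{prop:hom} associates $\theta^{-1}$ with it. So the same inequality applies to $\theta^{-1}$ and the polar part $u'=x|x|^{-1}\in V_F$. Since $|x|=u'^*x\in\cR_F$, we have $u=\theta^{-1}(u')\theta^{-1}(|x|)$. Hence
\[
 \tau(uu^*)\le\tau\bigl(l(\theta^{-1}(u'))\bigr)\le\tau'(u'u'^*)=\tau'(l).
\]
Equality therefore holds throughout \eqref{eq:MP}. It follows that $|x|=r$, that $rx'l=x^*$, and that $\|rx'l\|_p=\|x'\|_p$.

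This last equality forces $x'=rx'l$. If $p>1$, then $x'l$ is the midpoint of $x'$ and $x'(2l-1)$, and all three have the same norm. Strict convexity \cite[Section~5]{PX} gives $x'=x'l$, and likewise $x'=rx'$. If $p=1$, then $\tau'(xx')=\tau'(xx^*)=\|x'\|_1$, so $x^*$ norms $x'$. Lemma~\ref{lem:norming}(a) gives $l(x')\le r$ and $r(x')\le l$.

We have shown that $\theta(u)$ is a partial isometry, that $\theta(u^*)=\theta(u)^*$, and that $\tau'(\theta(uu^*))=\tau(uu^*)$. A contraction $v\in P\cF(1-P)$ with polar part $u_0$ is the mean of the two partial isometries
\[
 u_0\bigl(|v|\pm i(r(v)-|v|^2)^{1/2}\bigr).
\]
So the partial isometries in $V$ span $P\cF(1-P)$ over $\R$, and together with their adjoints they generate $\cR$. By symmetry, $\theta$ maps them onto the partial isometries in $V_F$. The lemma follows.
\end{proof}

\subsection{Recovering every idempotent}
\begin{proposition}\label{prop:recovery}
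The map $\theta|_{\cR}$ extends to an injective unital real $*$-homomorphism $\theta:A\to N$ with $\varphi(G)=\theta(G)$ for all $G\in\cC$. In setting (W) it is onto, and it preserves the trace if $p<\infty$.
\end{proposition}
\begin{proof}
We use the usual extension of a representation from an ideal. Let $N$ act on $K$. The finite sums $\sum\theta(x_j)\xi_j$, with $x_j\in\cR$ and $\xi_j\in K$, are norm dense in $K$. For a contraction $a\in A$ and $b=(1-a^*a)^{1/2}$, Lemma~\ref{lem:adjoint} gives
\[
 \Bigl\|\sum\theta(ax_j)\xi_j\Bigr\|^2+\Bigl\|\sum\theta(bx_j)\xi_j\Bigr\|^2=\Bigl\|\sum\theta(x_j)\xi_j\Bigr\|^2.
\]
So for each $a\in A$ there is a unique bounded operator $\theta(a)$ with $\theta(a)\theta(x)=\theta(ax)$ for all $x\in\cR$. It commutes with $N'$ and hence lies in $N$. The extension is a unital real $*$-homomorphism with $\theta(E)=F$. If $\theta(a)=0$, then $a\cR=0$, so $a=0$.

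In (W), the same construction extends the inverse of $\theta|_{\cR}$ from the ideal $\theta(\cR)$ to a map $\theta':N\to M$. For $b\in N$ and $x\in\cR$ we have $\theta(\theta'(b))\theta(x)=b\theta(x)$, so $\theta$ is onto. It is then an order isomorphism of the self-adjoint parts, and thus normal.

Let $p<\infty$. Both $P$ and $1-P$ have central support $1$. Every nonzero projection therefore majorizes a nonzero projection equivalent to some $uu^*$, with $u\in V$ a partial isometry. By maximality every projection is an orthogonal sum of such projections. Lemma~\ref{lem:adjoint} and normality give $\tau'\circ\theta=\tau$ on projections, and hence on $M_+$.

Finally let $G\in\cC$ and $G'=\theta(G)$. This idempotent is proper: in (W) because $\theta$ is an isomorphism, and in (C) because $G'$ is similar to $F$. Let $n$ belong to $G\cR(1-G)$ or $(1-G)\cR G$. By \eqref{eq:increments}, $\varphi(G)+t\theta(n)$ is idempotent for all real $t$, so $\theta(n)$ anticommutes with $2\varphi(G)-1$. It also anticommutes with $2G'-1$. These elements $\theta(n)$ form dense subspaces of the two off-diagonal corners of $G'$. By Lemma~\ref{lem:proper}(a), the product $k_G=(2\varphi(G)-1)(2G'-1)$ is central.

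Apply this to $G+n$ as well. Equation \eqref{eq:increments} becomes
\[
 k_G(2G'-1)+2\theta(n)=k_{G+n}\bigl(2G'-1+2\theta(n)\bigr).
\]
The diagonal corners relative to $G'$ give $k_{G+n}=k_G$, and the other corners give $(k_G-1)\theta(n)=0$. Lemma~\ref{lem:proper}(c) yields $k_G=1$, that is, $\varphi(G)=G'$.
\end{proof}

\subsection{The two classifications}
\begin{proof}[Proof of Theorem~\ref{thm:W}]
By Proposition~\ref{prop:recovery}, the normalized map is the restriction of $\theta$. Undoing the involutions \eqref{eq:norm2} and \eqref{eq:norm1} gives the formula, with
\[
 z_1=zy,\qquad z_2=(1-z)(1-y),\qquad z_3=(1-z)y,\qquad z_4=z(1-y).
\]
Conversely, a real $*$-isomorphism commutes with exponentials and with $x\mapsto|x|^p$ for finite $p$. Under the trace condition it thus preserves admissibility and $L^p$-distances. So do \eqref{eq:norm1} and \eqref{eq:norm2}, and every choice of $z_1,\dots,z_4$ arises from some $z$ and $y$.
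\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Represent $A$ faithfully and unitally, and put $M=A''$. For $E\in\cC$, let $c$ be the product of the central supports of $R(E)$ and $1-R(E)$ in $M$. Then $cE$ is proper in $cM$, and $(1-c)E$ is a central projection. Neither $c$ nor $(1-c)E$ depends on $E$, since $\cC$ is one orbit. Hence $E\mapsto cE$ maps $\cC$ isometrically onto an orbit in $cA$, which is in setting (C). Define $c'$ for $\cD$ in the same way, and let $z_0=(1-c')F$ for $F\in\cD$.

Apply Proposition~\ref{prop:recovery} to the induced isometry $c\,\cC\to c'\cD$, undo the normalizations, and compose with $a\mapsto ca$. This gives the formula, with $\|\theta(a)\|=\|ca\|$. Since $ca=a$ on the closed ideal generated by $\cC-\cC$, the map $\theta$ is isometric there. So is the linear part of the formula, which gives the affine extension.

If $A$ and $B$ are simple, represent both irreducibly. Then $c=c'=1$ and $z,y\in\{0,1\}$, so only one term occurs and the normalizations stay within $B$. The algebras $\cR$ and $\theta(\cR)=\cR_F$ are nonzero ideals of $A$ and $B$. They therefore equal $A$ and $B$, and $\theta$ is a real $*$-isomorphism between algebras with trivial centre.
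\end{proof}

\section{Comparison with the Hilbert-space classifications}\label{sec:comparison}
The table sets the hypotheses of \cite{QRW} beside those of Theorems~\ref{thm:W} and~\ref{thm:C}. In the last column the source and target may lie in different algebras.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}p{.2\textwidth}XX@{}}
\toprule
Domain & Qian, Ren and Wu & Present paper\\
\midrule
Fixed finite rank or trace & $\B(H)$, $\dim H=\infty$, $1\le p\le\infty$ (Theorems 4.7, 5.1) & Every semifinite factor, including matrix algebras, $1\le p\le\infty$.\\
Other domains, $p=\infty$ & Infinite rank and corank, $H$ separable (Theorem 4.8) & Any admissible set in any von Neumann algebra; any component in any unital $C^*$-algebra.\\
Perturbation classes, $p<\infty$ & An entire class, $H$ separable (Theorem 6.1) & Any union of proper orbits within a class, in any semifinite algebra (factors or type II if $p=1$).\\
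\bottomrule
\end{tabularx}
\end{center}

\begin{corollary}[Arbitrary Hilbert spaces]\label{cor:BH}
Let $H$ and $K$ be complex Hilbert spaces of dimension at least two, let $1\le p\le\infty$, and use the canonical traces. Every surjective $L^p$-isometry between admissible sets in $\B(H)$ and $\B(K)$ is one of
\[
 E\mapsto UEU^*,\qquad E\mapsto UE^*U^*,\qquad E\mapsto U(1-E)U^*,\qquad E\mapsto U(1-E^*)U^*,
\]
with $U:H\to K$ unitary or antiunitary. For self-maps of $\Id_k(H)$, the last two forms occur only when $\dim H=2k$.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:W} exactly one $z_j$ is nonzero. A linear or conjugate-linear $*$-isomorphism $\B(H)\to\B(K)$ is implemented by a unitary or an antiunitary, respectively. The last assertion follows by comparing ranks.
\end{proof}

This contains the four theorems of \cite{QRW} listed in the table. Theorem~\ref{thm:C} also shows that a single nontrivial component of idempotents, viewed only as a metric space, determines a simple unital $C^*$-algebra among all such algebras up to $*$-isomorphism or $*$-anti-isomorphism. This applies, for example, to the Calkin algebra.

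\begin{remark}[The hypotheses]
Surjectivity is needed for every $p$. For fixed $E_0\in\cC$, the map
\[
 E\longmapsto\begin{pmatrix}1&E-E_0\\0&0\end{pmatrix}\in M_2(M)
\]
embeds all of $\cC$ isometrically into a single ruling. Properness cannot be omitted from Theorem~\ref{thm:W} either, since every permutation of the projections of an abelian algebra is an operator-norm isometry. We do not know whether the extra assumption at $p=1$ is necessary. It enters only through Theorem~\ref{thm:endpoint}.
\end{remark}

\begin{remark}[The projections $z_j$ need not lie in $B$]
Let
\[
 A=B=\{f\in C([-1,1],M_2\otimes M_2):f(0)\in M_2\otimes1\},
\]
and let $\cC$ be the component of $E_0=e_{11}\otimes1$. The formula $\sigma(a\otimes b)=((\operatorname{Tr}a)1-a)\otimes b^{T}$ defines an involutive $*$-anti-automorphism of $M_2\otimes M_2$. Put $\varphi(E)(t)=E(t)$ for $t\le0$ and $\varphi(E)(t)=1-\sigma(E(t))$ for $t\ge0$. The two values agree at $t=0$, and $\varphi$ is an isometric involution of $\cC$ fixing $E_0$.

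On the corners of $E_0$, its linear part preserves the products $v_1wv_2$ over $t<0$ and reverses them over $t>0$. A single term of \eqref{eq:standard} preserves them everywhere or reverses them everywhere. Since $B$ has no nontrivial central projection, the passage to $B''$ in Theorem~\ref{thm:C} cannot be avoided.
\end{remark}

\end{document}
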